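\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\vskip 9pt}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\ucat}{\widetilde{\operatorname{cat}}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\wt}{\widetilde}
\title{Lusternik-Schnirelmann category of a space and of its universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
The best upper bound for the L-S category of a non-aspherical complex, in terms of the category $k$ of its universal cover and the cohomological dimension $d$ of its fundamental group, is shown to be $k(d+1)$.
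For all $k,d\geq1$ it is attained by a closed smooth manifold.
In particular the additive bound $k+d$ is false, and an inequality of Farber, Grant, Lupton and Oprea, for which they had no strict example, can be strict by an arbitrarily large amount.
All triples of values of the three invariants are also determined for finite $d$.
\end{abstract}

\section{Introduction}

The (normalised) L-S category $\cat(f)$ of a map $f:X\to Y$ is the smallest $m$ for which $X$ is a union of $m+1$ open sets on each of which $f$ is null-homotopic, and $\cat(X)$ means $\cat(1_X)$.
A connected complex $X$ with fundamental group $\pi$ lies in a fibre sequence $\wt X\to X\to B\pi$, where $\wt X$ is the universal cover.
The category of $B\pi$ is the cohomological dimension $\cd(\pi)$, and the category of the map $X\to B\pi$ is Fox's one-dimensional category $\cat_1(X)$ (see \cite{Fox,CLOT}).

This leads to the following problem: {\it how large can $\cat(X)$ be when $\cat(\wt X)=k$ and $\cd(\pi)=d$?}
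For a product $\wt X\times B\pi$ the category is at most $k+d$.
In general, Varadarajan's inequality \cite{Var} of 1965 gives $kd+k+d$.

A series of results points towards an additive answer.
Rudyak conjectured that, for free $\pi$, the category is asymptotically at most half the dimension, as it is for simply connected spaces.
After a partial result of Strom \cite{Strom}, Dranishnikov \cite{Dr1,Dr2} proved this for every $\pi$ of finite cohomological dimension, with a bound in which $\cd(\pi)$ enters additively.
Rudyak \cite{Rud} extended the bound to highly connected universal covers.
Oprea and Strom \cite{OS} replaced the dimension term by an invariant of category type.
A related inequality is
\begin{equation}\label{eq:additive}
\cat(X)\leq\cat_1(X)+\ucat(X),
\end{equation}
where Oprea's invariant $\ucat(X)$ is the smallest $m$ for which $X$ is covered by $m+1$ open sets whose preimages are contractible in $\wt X$.
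Clearly $\ucat(X)\geq\cat(\wt X)$.
Farber, Grant, Lupton and Oprea \cite[\S3]{FGLO} extended both of these inequalities to an arbitrary fibration over a covering space, and recorded that they had no example in which the second one is strict.
If equality always held, the answer to the problem would be $k+d$.

We show that the answer is $k(d+1)$ for every $k\geq1$, even among closed manifolds.
The upper bound has a short proof, close to Hardie's estimate \cite{Har2} for a double mapping cylinder.
Most of the work is in the examples.
They combine a line bundle, which becomes much simpler on a $\Z^d$-cover, with two familiar constructions: the Thom space, and the boundary of a thickening, whose category was studied by Lambrechts, Stanley and Vandembroucq \cite{LSV}.
Passing from a complex to a closed manifold raises the cup-length by one.
The main point is to do this without raising the category of the universal cover.

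In what follows, `complex' means CW complex, and $T^d$ is the $d$-torus.
Line bundles are complex and carry a Hermitian metric.
We write $D(L)$ and $S(L)$ for the closed unit disc bundle and the unit circle bundle of $L$.

\section{L-S category of a space and of its universal cover}

We begin with what is known.

\begin{Fact}\label{fact:known}
Let $X$ be a connected complex with fundamental group $\pi$.
\begin{enumerate}
\item[(1)] $\cat(\wt X)\leq\cat(X)$ and $\cat_1(X)\leq\cat(X)$. If $\cat(X)\leq1$, then $\pi$ is free \cite{Fox,CLOT}.
\item[(2)] $\cat_1(X)\leq\cat(B\pi)=\cd(\pi)$ \cite{EG,Sta,Swan}.
\item[(3)] $\cat(X)+1\leq(\cat(\wt X)+1)(\cat_1(X)+1)$ \cite{Var,Har1}.
\end{enumerate}
\end{Fact}

The following standard properties will also be used (see \cite{Ganea,CLOT}).

\begin{Fact}\label{fact:tools}
For spaces of the homotopy type of connected complexes, the following hold.
\begin{enumerate}
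\item[(1)] Category is at least the cup-length, and does not increase on passing to a homotopy retract.
Attaching a disjoint union of cones increases it by at most one.
The category of a wedge is the supremum of the categories of the summands.
\item[(2)] A map into $Y$ has category at most $m$ if and only if it lifts to the Ganea fibration $G_m(Y)\to Y$.
The fibre is the join of $m+1$ copies of $\Omega Y$, and so is $(m-1)$-connected.
\item[(3)] Up to homotopy, $G_0(Y)$ is a point and $G_m(Y)$ is obtained from $G_{m-1}(Y)$ by attaching a cone.
The space $G_m(B\pi)$ has the homotopy type of a connected complex of dimension at most $m$.
\end{enumerate}
\end{Fact}

Our main theorem gives the optimal form of Fact \ref{fact:known} (3).

\begin{Thm}\label{thm:main}~
\begin{enumerate}
\item[(1)] If $X$ is a connected complex and $\wt X$ is not contractible, then
$$\cat(X)\leq\cat(\wt X)\,(\cat_1(X)+1)\leq\cat(\wt X)\,(\cd(\pi_1X)+1).$$
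\item[(2)] For all $k,d\geq1$ there is a closed connected orientable smooth manifold $M$ with
$$\pi_1(M)=\Z^d,\quad \cat_1(M)=d,\quad\cat(\wt M)=k,\quad\cat(M)=k(d+1).$$
\end{enumerate}
\end{Thm}

The first part rests on a lemma about fibrations.

\begin{Lem}\label{lem:fibration}
Let $E\to B$ be a fibration over a connected complex of dimension at most $d$, whose fibre has the homotopy type of a connected complex $F$.
If $\cat(F)\leq k$ and $k\geq1$, then $\cat(E)\leq k(d+1)$.
\end{Lem}

For the second part, let $B$ be an aspherical complex with fundamental group $\pi$.
Let $Z$ be a finite complex, $p:Z\to B$ a map and $L$ a line bundle over $Z$.
We put
$$X(Z)=B\cup_{S(L)}D(L),$$
where the attaching map is $S(L)\to Z\overset{p}\to B$.
Let $\wt Z\to Z$ be the pull-back of $\wt B\to B$ along $p$; it need not be connected.
Let $\wt L$ be the pull-back of $L$ to $\wt Z$.

\begin{Lem}\label{lem:thom}
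The space $X(Z)$ has fundamental group $\pi$, and the following hold.
\begin{enumerate}
\item[(1)] There is $u\in H^2(X(Z);\Q)$ such that, for $j\geq1$, $u^j\ne0$ if and only if $c_1(L)^{j-1}\ne0$ in $H^*(Z;\Q)$.
\item[(2)] If $\wt L$ has $k$ sections with no common zero, then the universal cover of $X(Z)$ has category at most $k$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:line}
Let $k,d\geq1$, $N=k(d+1)$ and $W=(S^{2k-1})^d$.
There are a closed oriented manifold $P$ of dimension $2(N-1)$, a smooth fibre bundle $p:P\to T^d$ and a line bundle $L$ over $P$ with the following properties.
\begin{enumerate}
\item[(1)] $\langle c_1(L)^{N-1},[P]\rangle\ne0$.
\item[(2)] The pull-back $\wt P$ of $P$ to $\R^d$ is $\R^d\times W\times\CC P^{k-1}$, and $\wt L$ is the pull-back of the hyperplane bundle of $\CC P^{k-1}$.
\end{enumerate}
\end{Lem}

In (2), the homogeneous coordinates are $k$ sections of $\wt L$ with no common zero.
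Thus the finite complex $X(P)$ already attains the bound of Theorem \ref{thm:main} (1).
The same lemmas give all the intermediate values.

\begin{Thm}\label{thm:table}
Let $k,d,c$ be non-negative integers.
There is a connected complex $X$ with $\cat(\wt X)=k$, $\cd(\pi_1X)=d$ and $\cat(X)=c$ exactly in the following cases, and then $X$ can be chosen finite.
\begin{center}
\begin{tabular}{|c|c||c|}
\hline
\multicolumn{2}{|c||}{Conditions}&Possible values of $\cat(X)$\\\hline
$k=0$&$d\geq0$&$c=d$\\\hline
$k=1$&$d\leq1$&$1\leq c\leq d+1$\\\cline{2-3}
&$d\geq2$&$2\leq c\leq d+1$\\\hline
$k\geq2$&$d\geq0$&$k\leq c\leq k(d+1)$\\\hline
\end{tabular}
\end{center}
\end{Thm}

\section{Applications and examples}

Our first application combines Theorem \ref{thm:main} (2) with (\ref{eq:additive}).

\begin{Thm}
The manifold $M$ of Theorem \ref{thm:main} (2) satisfies
$$\ucat(M)-\cat(\wt M)\geq(k-1)d.$$
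\end{Thm}

In the notation of \cite[\S3]{FGLO}, take $p$ to be the path fibration of $\wt M$ and $q$ to be the covering $\wt M\to M$.
Then $\widetilde{\operatorname{secat}}=\ucat(M)$ and $\operatorname{secat}(p)=\cat(\wt M)$.
So their inequality $\widetilde{\operatorname{secat}}\geq\operatorname{secat}(p)$ is strict whenever $k\geq2$.
The difference is unbounded even when $\operatorname{secat}(p)=2$, and also when the covering is infinite cyclic.

\begin{Expl}
Let $S^3=SU(2)$ act on $\CC P^2=P(\CC^2\oplus\CC)$, fixing the base point $\ast=P(0\oplus\CC)$.
Let $F=(S^3\times\CC P^2)/(S^3\times\{\ast\})$, and let $X$ be the mapping torus of the homeomorphism $(g,y)\mapsto(g,gy)$ of $F$.
This is the complex $X(P)$ for $k=2$ and $d=1$, with $P$ as constructed in \S\ref{sect:lemmas}.
It has dimension $8$ and satisfies $\pi_1(X)=\Z$, $\cat(\wt X)=2$ and $\cat(X)=4$.
\end{Expl}

\begin{Expl}
Let $X=X(P)$, for any $k,d\geq1$.
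The (normalised) topological complexity $\TC$ lies between the zero-divisor cup-length and twice the category \cite{Far}.
We have $u^N\ne0$, and hence $(u\otimes1-1\otimes u)^{2N}\ne0$.
Therefore $\TC(X)=2k(d+1)$.
On the other hand $\TC(\wt X)\leq2k$ and $\TC(T^d)=d$.
So the additive bound fails for topological complexity as well.
\end{Expl}

Next, the bound is attained for many groups other than $\Z^d$.

\begin{Thm}\label{thm:groups}
Let $\cd(\pi)=d\geq1$.
Suppose that some subgroup $\pi'\subset\pi$ has classes $t_1,\dots,t_d\in H^1(\pi';\Z)$ whose product is non-zero in $H^d(\pi';\Q)$.
Then for every $k\geq1$ there is a complex $X$ with $\pi_1(X)=\pi$, $\cat(\wt X)=k$ and $\cat(X)=k(d+1)$.
It can be chosen finite if $B\pi$ can.
\end{Thm}
\begin{Proof}
The classes $t_i$ give a map $B\pi'\to T^d$.
Choose a finite subcomplex $B'\subset B\pi'$ on which their product is rationally non-zero.
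Let $Z$ be a finite complex homotopy equivalent to the pull-back of $P$ to $B'$.
Equip it with the pull-back of $L$ and the map $Z\to B'\to B\pi$.

By Lemma \ref{lem:line} (1), integration of $c_1(L)^{N-1}$ along the fibre gives a non-zero multiple of $t_1\cdots t_d$.
So $c_1(L)^{N-1}\ne0$ on $Z$.
The covering of $B\pi'$ induced from $\wt{B\pi}$ has contractible components, so $\wt Z\to P$ lifts to $\wt P$.
Lemma \ref{lem:thom} now gives $\cat(X)\geq k(d+1)$ and $\cat(\wt X)\leq k$ for $X=X(Z)$.
As $\cat(X)>d$, the space $X$ is not aspherical, and Theorem \ref{thm:main} (1) makes both inequalities equalities.
\end{Proof}

\begin{Expl}
The hypothesis holds when $\pi$ contains a free abelian subgroup of rank $\cd(\pi)$.
This covers non-trivial free groups, right-angled Artin groups and braid groups.
It also holds for the fundamental groups of closed aspherical surfaces.
\end{Expl}

\begin{Rem}
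We do not know whether the conclusion of Theorem \ref{thm:groups} holds for every group of cohomological dimension $d$.
\end{Rem}

Lastly, Theorem \ref{thm:main} (1) and Fact \ref{fact:known} determine the category to within one in the following case, with no assumption on the dimension or on the group.

\begin{Cor}
If the universal cover of a connected complex $X$ is a co-H-space, then $\cat_1(X)\leq\cat(X)\leq\cat_1(X)+1$.
\end{Cor}

\section{Proof of Lemma \ref{lem:fibration}}

After collapsing a maximal tree, we may assume that $B$ has one vertex.
Let $E_j$ be the part of $E$ over the $j$-skeleton.
We prove $\cat(E_j)\leq k(j+1)$ by induction, starting from $E_0\simeq F$.

Let $j\geq1$ and suppose that $\cat(E_{j-1})\leq kj$.
Up to homotopy equivalence,
$$E_j=E_{j-1}\cup_\Psi\coprod_\lambda D^j_\lambda\times F,$$
where $\lambda$ runs over the $j$-cells of $B$ and $\Psi$ is defined on $\coprod_\lambda S^{j-1}_\lambda\times F$.
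We attach these pieces in two stages.
Choose a vertex $\ast\in F$ and put
$$E'=E_{j-1}\cup_\Psi\coprod_\lambda D^j_\lambda\times\{\ast\}.$$

\begin{Prop}\label{prop:cells}
$\cat(E')\leq kj$.
\end{Prop}
\begin{Proof}
The inclusion $E_{j-1}\to E'$ has category at most $kj$, so $G_{kj}(E')\to E'$ has a section over $E_{j-1}$.
Its fibre is $(kj-1)$-connected, and $kj\geq j$ because $k\geq1$.
Hence the section extends over the $j$-cells.
\end{Proof}

\begin{Prop}\label{prop:cones}
$\cat(E_j)\leq\cat(E')+k$.
\end{Prop}
\begin{Proof}
For a based space $Y$, write $\partial(Y)=S^{j-1}\times Y\cup D^j\times\{\ast\}$.
Then $E_j$ is obtained from $E'$ by attaching copies of $D^j\times F$ along maps $\Psi_\lambda:\partial(F)\to E'$.

By Fact \ref{fact:tools}, there are complexes $\{\ast\}=G_0\subset\dots\subset G_k$ with $G_i=G_{i-1}\cup C(A_i)$, and maps $g:G_k\to F$ and $\sigma:F\to G_k$ with $g\sigma\simeq1_F$.
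The maps and the homotopy may be taken based, since the fibre of $g$ is connected.

Attach copies of $D^j\times G_k$ to $E'$ along the maps $\Psi_\lambda(1\times g)$ on $\partial(G_k)$, and call the result $E''$.
Attach copies of $D^j\times F$ to $E'$ along $\Psi_\lambda(1\times g\sigma)$, and call the result $E'''$.
Then $\sigma$ and $g$ induce maps $E'''\to E''\to E_j$.
Their composite is a homotopy equivalence by the gluing lemma, because $1\times g\sigma$ is a homotopy equivalence of the pair $(D^j\times F,\partial(F))$.
So $E_j$ is a homotopy retract of $E''$.

Finally, $E''$ is built from $E'$ in $k$ steps.
The $i$-th step attaches copies of $D^j\times C(A_i)$ along $S^{j-1}\times C(A_i)\cup D^j\times A_i$, that is, cones on the join $S^{j-1}\ast A_i$.
Thus $\cat(E'')\leq\cat(E')+k$.
\end{Proof}

Together these give $\cat(E_j)\leq k(j+1)$, which proves Lemma \ref{lem:fibration}.

\section{Proofs of Lemmas \ref{lem:thom} and \ref{lem:line}}\label{sect:lemmas}

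We start with Lemma \ref{lem:thom}, and write $X=X(Z)$.
This space is obtained from $B$ by attaching one $(i+2)$-cell for each $i$-cell of $Z$, and $p$ defines a retraction $X\to B$.
Hence $\pi_1(X)=\pi$ and
$$\wt X=\wt B\cup_{S(\wt L)}D(\wt L).$$

Because of the retraction, $H^*(X,B;\Q)=H^*(D(L),S(L);\Q)$ injects into $H^*(X;\Q)$.
Let $u$ be the image of the Thom class.
The Thom isomorphism sends $c_1(L)^{j-1}$ to the $j$-th power of the Thom class, which proves (1).

Now let $s_1,\dots,s_k$ be sections of $\wt L$ with no common zero.
Multiplying them by a positive function, we arrange that $\max_i|s_i|=2$ everywhere.
For $0\leq j\leq k$ define closed sets
\begin{equation}\label{eq:filtration}
Z_j=\{z\in\wt Z : |s_i(z)|\leq1\text{ for all }i>j\},\qquad X_j=\wt B\cup D(\wt L|_{Z_j}).
\end{equation}
Then $\wt B=X_0\subset X_1\subset\dots\subset X_k=\wt X$.
We put $X_{-1}=\emptyset$.
Part (2) of the lemma follows from the next statement, which is needed again in \S\ref{sect:main}.

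\begin{Prop}\label{prop:strata}
For $0\leq j\leq k$, the set $X_j\smallsetminus X_{j-1}$ lies in an open set $O_j$ which is contractible in $\wt X$.
\end{Prop}
\begin{Proof}
Let $O_0$ be the complement of the zero section.
It deforms radially into $\wt B$.
For $j\geq1$, let $O_j$ be the open disc bundle over $\{z : s_j(z)\ne0\}$.
It contains $X_j\smallsetminus X_{j-1}$, since $|s_j|>1$ on $Z_j\smallsetminus Z_{j-1}$.
The fibrewise homotopy $v\mapsto(1-t)v+t\,s_j/|s_j|$ deforms it into $\wt B$.
As $\wt B$ is contractible, the claim follows.
\end{Proof}

For Lemma \ref{lem:line} we need a vector bundle over a product of spheres.

\begin{Prop}\label{prop:bundle}
There is a complex vector bundle $\zeta$ of rank $k$ over $(S^{2k})^d$ such that $c_k(\zeta)^d\ne0$ in rational cohomology.
\end{Prop}
\begin{Proof}
Give $(S^{2k})^d$ the product cell structure, with cells in dimensions $2kj$.
On its $2k$-skeleton, a wedge of $d$ spheres, define a map to $BU(k)$ by a generator of $\pi_{2k}(BU(k))\cong\Z$ on each sphere.
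The class $c_k$ is non-zero on this generator.

Let $j\geq2$, and suppose we have a map on the $2k(j-1)$-skeleton for which $c_k$ is non-zero on each of the $d$ spheres.
The obstruction to extending it over the $2kj$-cells is a cochain with values in $\pi_{2kj-1}(BU(k))=\pi_{2kj-2}(U(k))$.
This group is finite, say of order $m$.
Precompose with the product of $d$ based maps of degree $m$.
This multiplies the obstruction cochain by $m^j$, so the new map extends.
The class $c_k$ stays non-zero on each sphere.

By induction we obtain $\zeta$ with $c_k(\zeta)=\sum a_iy_i$, where the $y_i$ are the standard generators and all $a_i\ne0$.
Then $c_k(\zeta)^d=d!\,a_1\cdots a_d\,y_1\cdots y_d\ne0$.
\end{Proof}

Let $\xi$ be the pull-back of $\zeta$ along the product of collapsing maps
$$T^d\times W=(S^1\times S^{2k-1})^d\longrightarrow(S^{2k})^d,$$
and give $\xi$ a smooth structure.
This map has degree $\pm1$, so $c_k(\xi)^d\ne0$.
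Also $c_i(\xi)=0$ for $0<i<k$.
Let $P$ be the bundle of lines in $\xi$, let $p:P\to T^d$ be the projection, and let $L$ be the dual of the tautological line bundle.
Then $\dim P=2kd+2(k-1)=2(N-1)$.

By the projective bundle theorem, $x=c_1(L)$ satisfies $x^k=-c_k(\xi)$, and $1,x,\dots,x^{k-1}$ is a basis of $H^*(P;\Q)$ over $H^*(T^d\times W;\Q)$.
Hence
$$x^{N-1}=(x^k)^d\,x^{k-1}=(-1)^dc_k(\xi)^d\,x^{k-1}\ne0,$$
which is (1).
The collapsing map is constant on $\{0\}\times W$.
So the pull-back of $\xi$ to $\R^d\times W$ is trivial, which gives (2).
This proves Lemma \ref{lem:line}.

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

For part (1) we may assume that $\cat(\wt X)$ and $m=\cat_1(X)$ are finite.
By Fact \ref{fact:tools}, the classifying map $X\to B\pi$ factors up to homotopy through a connected complex $B'$ of dimension at most $m$.
Replace $X\to B\pi$ by a fibration, and let $E\to B'$ be its pull-back.
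The fibre has the homotopy type of $\wt X$.
The factorisation and the identity of $X$ define a homotopy section of $E\to X$.
So Lemma \ref{lem:fibration} gives
$$\cat(X)\leq\cat(E)\leq\cat(\wt X)(m+1).$$
The second inequality is Fact \ref{fact:known} (2).

We turn to part (2).
Take $P$ and $L$ from Lemma \ref{lem:line}, and let $s_1,\dots,s_k$ be the homogeneous coordinates on $\wt P$.
Write $T^d=\R^d/10\Z^d$, and let $R_\rho\subset\R^d$ be the open ball of radius $\rho$ about the origin.
The closure of $R_4$ embeds in $T^d$, and $s_k$ is transverse to zero.
So $L$ has a smooth section which is transverse to zero and agrees with $s_k$ over $R_4$.
Its zero set $Z$ is a closed oriented submanifold Poincar\'e dual to $c_1(L)$, and hence
\begin{equation}\label{eq:number}
\langle c_1(L)^{N-2},[Z]\rangle=\langle c_1(L)^{N-1},[P]\rangle\ne0.
\end{equation}

Triangulate $Z$ and $T^d$ finely, and replace $p|_Z$ by a simplicial approximation, again called $p$, at distance less than $1$ from it.
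The short homotopy between the two maps identifies the induced coverings.
If $\wt p:\wt Z\to\R^d$ covers the new map, then
\begin{equation}\label{eq:vanish}
s_k(z)=0\quad\text{whenever }\wt p(z)\in R_3.
\end{equation}

Put $X=X(Z)$.
This space is homeomorphic to a finite polyhedron, as follows.
Realise $Z$ and $T^d$ as simplicial complexes in Euclidean spaces.
The bundle $L|_Z$ is induced by a semialgebraic map to some $\CC P^m$, so we may regard $D(L|_Z)$ as a semialgebraic subset of $Z\times\CC^{m+1}$.
The formulae
$$b\mapsto(b,0),\qquad(z,v)\mapsto\big(p(z),\,(1-|v|)(z,v,1)\big)$$
embed $X$ onto a compact semialgebraic set, and such a set can be triangulated (see \cite{BCR}).

Normalise the sections on $\wt Z$ and define $X_j\subset\wt X$ as in (\ref{eq:filtration}).
Condition (\ref{eq:vanish}) is not affected.
Let
$$K=\R^d\smallsetminus R_1\ \subset\ \R^d=X_0\ \subset\ \wt X.$$
The reason for passing from $P$ to $Z$ is the following compression property.

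\begin{Prop}\label{prop:compress}
The inclusion $\wt X\smallsetminus K\to\wt X$ is homotopic to a map with image in $X_{k-1}$.
\end{Prop}
\begin{Proof}
Choose a continuous $\phi:\R^d\to[0,1]$ which is $0$ on $R_2$ and $1$ outside $R_3$.
Put $\bar s=s_k/\max(1,|s_k|)$.
For $v$ in the open unit disc of $\wt L$ at $z$, set
$$h_t(v)=\big(1-t\phi(\wt p(z))\big)\,v+t\phi(\wt p(z))\,\bar s(z).$$
On the part of $\wt X$ over $R_2$, let $h_t$ be the identity.
These two definitions are made on open sets which cover $\wt X\smallsetminus K$, and they agree on the overlap.

If $\wt p(z)\in R_3$, then $z\in Z_{k-1}$ by (\ref{eq:vanish}), so $h_1(v)\in X_{k-1}$.
Otherwise $h_1(v)=\bar s(z)$.
This point lies in $X_0$ if $|s_k(z)|\geq1$, and lies over $Z_{k-1}$ if $|s_k(z)|\leq1$.
The remaining points of $\wt X\smallsetminus K$ belong to $X_0$ and are fixed.
\end{Proof}

Embed $X$ as a polyhedron in $\R^n$, with $n\geq2\dim X+3$, and let $U$ be a smooth regular neighbourhood \cite{Hirsch}.
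Then $U$ deformation retracts onto $X$, and $U\smallsetminus X$ deformation retracts onto $\partial U$.
Let
$$M=U_+\cup_{\partial U}U_-$$
be the double of $U$, a closed connected orientable smooth $n$-manifold.
Let $i_\pm:X\to U_\pm$ be the inclusions, and let $r:M\to X$ be the folding map followed by the retraction.
By general position $\pi_1(\partial U)\cong\pi_1(U)$, so $r$ induces $\pi_1(M)\cong\Z^d$.
We use the same letters $r$ and $i_\pm$ for the lifted maps between $\wt X$ and $\wt M=\wt U_+\cup\wt U_-$.

\begin{Prop}\label{prop:lower}
$\cat(M)\geq N$.
\end{Prop}
\begin{Proof}
By (\ref{eq:number}) and Lemma \ref{lem:thom} (1), we have $u^{N-1}\ne0$.
Since $ri_+=1_X$, the class $(r^*u)^{N-1}\in H^*(M;\Q)$ is non-zero.
Its degree is at most $\dim X<n$.
By Poincar\'e duality it has a non-zero product with some class of positive degree.
So the cup-length of $M$ is at least $N$.
\end{Proof}

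\begin{Prop}\label{prop:remove}
The inclusion of $M'=\wt M\smallsetminus i_-(K)$ in $\wt M$ is a homotopy equivalence.
\end{Prop}
\begin{Proof}
The closed set $i_-(K)$ lies in a subpolyhedron of codimension at least $3$, so $M'$ is simply connected.
Duality for a closed subset of an oriented manifold \cite[VIII.7]{Dold} gives
$$H_q(\wt M,M';\Z)\cong H^{n-q}_c(K;\Z).$$
Since $K$ is homeomorphic to $S^{d-1}\times[1,\infty)$, its cohomology with compact supports vanishes.
Whitehead's theorem now applies.
\end{Proof}

\begin{Prop}\label{prop:upper}
$\cat(\wt M)\leq k$.
\end{Prop}
\begin{Proof}
The manifold $M'$ is the union of the open sets
$$A=\wt M\smallsetminus i_-(\wt X)\quad\text{and}\quad C=\operatorname{int}\wt U_-\cap r^{-1}(\wt X\smallsetminus K).$$
The set $A$ deformation retracts onto $\wt U_+$, so $r|_A:A\to\wt X$ is a homotopy equivalence.
By Proposition \ref{prop:compress}, $r|_C$ is homotopic to a map $g:C\to\wt X$ with image in $X_{k-1}$.
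As $C\subset\wt U_-$, the inclusion $C\to\wt M$ is homotopic to $i_-r|_C$, and hence to $i_-g$.
Therefore, with $O_j$ as in Proposition \ref{prop:strata},
\begin{equation}\label{eq:null}
\text{each }g^{-1}(O_j)\text{ is contractible in }\wt M.
\end{equation}

The double mapping cylinder of $A\leftarrow A\cap C\to C$ projects to $M'$ by a homotopy equivalence.
In this cylinder, replace $A$ by $\wt X$ by means of $r$, and then deform the attaching map from $r$ to $g$.
This gives a homotopy equivalence to
$$Y=\wt X\cup_g\big((A\cap C)\times[0,1]\big)\cup C.$$
Both equivalences are the identity on $C$.
So $Y\simeq\wt M$ by Proposition \ref{prop:remove}, and each $g^{-1}(O_j)$ is contractible in $Y$ by (\ref{eq:null}).

Let $\tau:Y\to[0,1]$ be the cylinder coordinate, equal to $0$ on $\wt X$ and to $1$ on $C$.
Define $\Gamma:Y\to\wt X$ to be the identity on $\wt X$, to be $g$ on $C$, and by $\Gamma(y,t)=g(y)$ on the cylinder.
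Sliding along the cylinder deforms the open sets
$$O_j^-=\Gamma^{-1}(O_j)\cap\{\tau<1\}\quad\text{and}\quad O_j^+=\Gamma^{-1}(O_j)\cap\{\tau>0\}$$
into $O_j$ and $g^{-1}(O_j)$ respectively.
So all of these sets are contractible in $Y$.

It remains to assemble them into $k+1$ sets.
Choose a metric on the locally finite polyhedron $\wt X$.
For $1\leq j\leq k$, let $\delta_j(y)$ be the distance from $\Gamma(y)$ to the closed set $X_{j-1}$.
Put
$$V_0=O_0^-,\qquad V_j=\big(O_j^-\cap\{\tau<\delta_j\}\big)\cup\big(O_{j-1}^+\cap\{\tau>\delta_j\}\big)\quad(1\leq j\leq k).$$
The two parts of $V_j$ are open and disjoint, and $Y$ is path-connected.
Hence every $V_j$ is contractible in $Y$.

Let $y\in Y$, and let $i$ be the index with $\Gamma(y)\in X_i\smallsetminus X_{i-1}$, so that $\Gamma(y)\in O_i$.
If $\tau(y)=0$, then $y\in V_i$, because $\delta_i(y)>0$ when $i\geq1$.
If $\tau(y)>0$, then $\Gamma(y)$ lies in the image of $g$, so $i\leq k-1$.
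In this case $\delta_{i+1}(y)=0<\tau(y)$, and $y\in V_{i+1}$.
Thus $V_0,\dots,V_k$ cover $Y$.
\end{Proof}

Since $\cat(M)\geq N>d=\cd(\Z^d)$, the manifold $M$ is not aspherical.
Propositions \ref{prop:lower} and \ref{prop:upper} and part (1) give
$$k(d+1)\leq\cat(M)\leq\cat(\wt M)\,(\cat_1(M)+1)\leq k(d+1).$$
Hence $\cat(M)=k(d+1)$, $\cat(\wt M)=k$ and $\cat_1(M)=d$.
This proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:table}}

The conditions are necessary by Fact \ref{fact:known} and Theorem \ref{thm:main} (1).
For $k=0$ they are realised by $T^d$.
So let $k\geq1$, and let $c$ be as in the table.

We first find a finite complex $X'$ with $\cat(X')=c$ and $\cat(\wt{X'})\leq k$, whose fundamental group is $\Z^e$ for some $e\leq d$.
If $c=k$, take $X'=\CC P^k$.
Otherwise there is $e$ with $1\leq e\leq d$ and $ke<c\leq k(e+1)$.
Triangulate the manifold $P$ given by Lemma \ref{lem:line} for the pair $(k,e)$.
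Let $Z$ run through subcomplexes from $\emptyset$ to $P$, adding one simplex at a time.

By Lemma \ref{lem:thom}, the universal cover of every $X(Z)$ has category at most $k$, and $\cat(X(P))\geq k(e+1)\geq c$.
At the start we have $X(\emptyset)=T^e$, of category $e<c$.
Each step attaches one cell, so it raises the category by at most one.
Thus some $X(Z)$ has category exactly $c$, and we take it as $X'$.

Let $Q$ be the $2$-skeleton of $T^d$.
Then $\cat(Q)\leq\min(d,2)\leq c$.
Also $\cat(\wt Q)\leq1$, since $\wt Q$ is a simply connected complex of dimension at most $2$.
Put
$$X=X'\vee\CC P^k\vee Q.$$
Then $\cat(X)=c$, and $\pi_1(X)=\Z^e\ast\Z^d$ has cohomological dimension $d$.
The universal cover of $X$ is homotopy equivalent to a wedge of copies of $\wt{X'}$, $\CC P^k$ and $\wt Q$.
So $\cat(\wt X)=k$, and Theorem \ref{thm:table} follows.

\begin{thebibliography}{99}
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
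\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, {\it Lusternik-Schnirelmann Category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.
\bibitem{Dold} A. Dold, {\it Lectures on Algebraic Topology}, Springer, 1972.
\bibitem{Dr1} A. Dranishnikov, The Lusternik-Schnirelmann category and the fundamental group, {\it Algebr. Geom. Topol.} 10 (2010), 917--924.
\bibitem{Dr2} A. Dranishnikov, An upper bound on the LS-category in presence of the fundamental group, arXiv:1806.04475.
\bibitem{EG} S. Eilenberg and T. Ganea, On the Lusternik-Schnirelmann category of abstract groups, {\it Ann. of Math.} 65 (1957), 517--518.
\bibitem{Far} M. Farber, Topological complexity of motion planning, {\it Discrete Comput. Geom.} 29 (2003), 211--221.
\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, An upper bound for topological complexity, {\it Topology Appl.} 255 (2019), 109--125; arXiv:1807.03994.
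\bibitem{Fox} R. H. Fox, On the Lusternik-Schnirelmann category, {\it Ann. of Math.} 42 (1941), 333--370.
\bibitem{Ganea} T. Ganea, Lusternik-Schnirelmann category and strong category, {\it Illinois J. Math.} 11 (1967), 417--427.
\bibitem{Har1} K. A. Hardie, A note on fibrations and category, {\it Michigan Math. J.} 17 (1970), 351--352.
\bibitem{Har2} K. A. Hardie, On the category of the double mapping cylinder, {\it T\^ohoku Math. J.} 25 (1973), 355--358.
\bibitem{Hirsch} M. W. Hirsch, Smooth regular neighborhoods, {\it Ann. of Math.} 76 (1962), 524--530.
\bibitem{LSV} P. Lambrechts, D. Stanley and L. Vandembroucq, Embeddings up to homotopy of two-cones in Euclidean space, {\it Trans. Amer. Math. Soc.} 354 (2002), 3973--4013.
\bibitem{OS} J. Oprea and J. Strom, Mixing categories, {\it Proc. Amer. Math. Soc.} 139 (2011), 3383--3392.
\bibitem{Rud} Yu. B. Rudyak, Cohomological dimension, connectivity, and Lusternik-Schnirelmann category, arXiv:1703.03788.
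\bibitem{Sta} J. R. Stallings, On torsion-free groups with infinitely many ends, {\it Ann. of Math.} 88 (1968), 312--334.
\bibitem{Strom} J. Strom, Lusternik-Schnirelmann category of spaces with free fundamental group, {\it Algebr. Geom. Topol.} 7 (2007), 1805--1808.
\bibitem{Swan} R. G. Swan, Groups of cohomological dimension one, {\it J. Algebra} 12 (1969), 585--610.
\bibitem{Var} K. Varadarajan, On fibrations and category, {\it Math. Z.} 88 (1965), 267--273.
\end{thebibliography}
\end{document}
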